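\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}

\title{On the gap property of linearized NLS operators with power nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_\pm$ be the scalar operators obtained by linearizing the focusing NLS with power $p$ at its ground state. In dimension three we prove, for every $3\le p<5$ and without radial symmetry, that $L_\pm$ have no eigenvalue in $(0,1]$ and no resonance at $1$. This gap property was known for $p=3$ through computer-assisted proofs; our proof can be checked by hand. We also prove that the property fails for $1<p\le 7/3$. In dimension $d\ge2$, we show that it holds for some energy-subcritical power if and only if $d\le7$.
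\end{abstract}
\maketitle

\section{Introduction}

Consider the equation
\[
i\partial_t\psi+\Delta\psi+|\psi|^{p-1}\psi=0\quad\text{on }\R\times\R^d,\qquad d\ge2,\quad 1<p<p_S,
\]
where $p_S=\frac{d+2}{d-2}$ for $d\ge 3$ and $p_S=\infty$ for $d=2$. It has the standing wave $e^{it}Q$, where $Q=Q(r)$ is the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$. Linearization at this wave produces the operators
\[
L_+=-\Delta+1-pQ^{p-1},\qquad L_-=-\Delta+1-Q^{p-1}.
\]
We use the following classical facts \cite{Kw,W,CGNT}. The function $Q$ is smooth, $Q'<0$ for $r>0$, and $Q'/Q\to-1$ at infinity. Both operators have essential spectrum $[1,\infty)$. The operator $L_+$ has exactly one negative eigenvalue $-\gamma$, which is simple, and $\ker L_+=\operatorname{span}\{\partial_jQ\}_{j=1}^d$. Finally, $L_-\ge0$ and $\ker L_-=\operatorname{span}\{Q\}$.

The \emph{gap property} states that neither operator has an eigenvalue in $(0,1]$ or a resonance at $1$. Here a resonance is a solution $f\notin L^2$ of $L_\pm f=f$ which tends to zero at infinity ($d\ge3$) or is bounded ($d=2$). The property is a basic input in the construction of stable manifolds \cite{S}.

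For $d=3$, Demanet and Schlag \cite{DS} found numerically that the gap property holds for $p_*<p\le3$, where $p_*\approx2.8279$, and that it fails below $p_*$. They reported that the computation can be continued past $p=3$, and remarked that a purely analytical treatment seemed impossible. Costin, Huang and Schlag \cite{CHS} proved the radial case of $p=3$ by constructing a very accurate approximation of $Q$. Li and Yang \cite{LY} removed the radial assumption, using that approximation, Sturm comparison and exact computer arithmetic. For the matrix linearization, embedded eigenvalues away from the threshold were excluded in \cite{LY2} for $d=p=3$, and by Kim \cite{Kim} for all $d$ and $p$; Kim's theorem does not address the gap or the threshold. We know of no proof of the gap property in $d\ge2$ away from the case $d=p=3$.

\begin{thm}\label{main}
Let $d=3$.
\begin{enumerate}
\item If $3\le p<5$, then $L_+$ and $L_-$ have no eigenvalue in $(0,1]$, and $1$ is not a resonance of either operator.
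\item If $1<p\le 7/3$, then $L_+$ has an eigenvalue in $(0,1)$ with a radial eigenfunction.
\end{enumerate}
\end{thm}

\begin{thm}\label{dim}
\begin{enumerate}
\item If $2\le d\le7$, there is $p_d<p_S$ such that the gap property holds for all $p\in(p_d,p_S)$.
\item If $d\ge8$, then for every $1<p<p_S$ the operator $L_+$ has an eigenvalue in $(0,1)$ with a radial eigenfunction.
\end{enumerate}
\end{thm}

\begin{rem}
One would like to prove that for $d=3$ the gap property holds exactly when $p>p_*$, for a single number $p_*$. We fall short of this: the range $7/3<p<3$ is not decided here. Our proofs use neither the results nor the computations of \cite{CHS,LY}.
\end{rem}

\begin{cor}\label{cor}
For $d=3$ and $3\le p<5$ we have $\sigma(L_+)=\{-\gamma,0\}\cup[1,\infty)$ and $\sigma(L_-)=\{0\}\cup[1,\infty)$.
\end{cor}

The proof of Theorem \ref{main}(1) has three steps. As in \cite{DS,LY}, everything is reduced to the threshold energy.

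\textsf{The profile.} We regard $P=(Q/Q(0))^{-(p-1)/2}$ as a function of $s=\mathrm{const}\cdot r^2$. This power of $Q$ is familiar from \cite{GS}, and the approximation in \cite{CHS} is also built on $1/Q$. After one differentiation, the equation for $P$ becomes a cooperative system for $P'/P$ and $P''/P'$. The resulting comparison principle bounds the ground state without any knowledge of $Q(0)$.

\textsf{The non-radial sectors.} The bound $P\ge1+s$ compares the problem with the Laplacian on a sphere. This disposes of $L_-$ and of the non-radial part of $L_+$.

\textsf{The radial sector of $L_+$.} Here there is little room at either end of the range: $p=3$ is close to $p_*$, and the limiting problem at $p=5$ has a resonance. We prove a sharper bound for $P$ and construct an explicit supersolution with one node. Both are exact at $p=5$.

Section \ref{s2} contains the comparison principle and the spectral criterion. Theorem \ref{main} is proved in Section \ref{s3}, using two estimates established in Sections \ref{s4} and \ref{s5}. Section \ref{s6} proves Theorem \ref{dim}.

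\subsection*{Notation} Throughout,
\[
k=\frac2{p-1},\qquad \eps=2k+2-d .
\]
Thus $\eps>0$, and $\eps\to0$ as $p\to p_S$. Decimals are exact rational numbers. Integrals without a specified domain are over $\R^d$.

\section{A comparison principle and properties of the ground state}\label{s2}

Since $Q''(0)<0$, there is a unique $r_0>0$ such that
\[
Q(r)=Q(0)P(s)^{-k},\qquad s=\rho^2,\quad\rho=r/r_0,\qquad P(0)=P'(0)=1 .
\]
The function $P$ is smooth on $[0,\infty)$, and $P'>0$. Put $\omega=r_0^2/k$ and $A=\omega Q(0)^{p-1}$. The equation for $Q$ becomes
\begin{equation}\label{eqP}
P(4sP''+2dP')=4(k+1)sP'^2+A-\omega P^2 .
\end{equation}
At $s=0$ this gives $A=2d+\omega$. In the rescaled space variable,
\begin{equation}\label{ops}
\begin{gathered}
r_0^2(L_+-1)=-\Delta-\mu P^{-2},\qquad r_0^2(L_--1)=-\Delta-kAP^{-2},\\
\mu=(k+2)(2d+\omega).
\end{gathered}
\end{equation}
Differentiating \eqref{eqP}, we find $\Omega[P]\equiv\omega$, where
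\begin{equation}\label{Om}
\Omega[P]:=\eps\frac{P'}P+(4k+2)\frac{sP''}{P}-\frac{2sP'''+(d+2)P''}{P'} .
\end{equation}
For $z=P'/P$ and $h=P''/P'$ this reads
\begin{equation}\label{sys}
z'=z(h-z),\qquad 2sh'=\eps z+(4k+2)szh-(d+2)h-2sh^2-\Omega[P].
\end{equation}
The limit $Q'/Q\to-1$ becomes
\begin{equation}\label{inf}
2\sqrt s\,z(s)\to\sqrt{\omega/k}>0\qquad(s\to\infty).
\end{equation}

\begin{lem}\label{basic}
We have $P''\ge0$, $P\ge P_0:=1+s$, and $\omega\le\eps$.
\end{lem}

\begin{proof}
Let $I=s^{d/2+1}P^{-2k-1}P''$. Then $I(0)=0$, and \eqref{Om} gives
\[
I'=\tfrac12s^{d/2}P^{-2k-1}P'\,(\eps z-\omega).
\]
If $I$ takes a negative value, then $I<0$ and $I'<0$ at some point $s_0$. While $I<0$ the function $z$ decreases, so $I'$ stays negative. Hence $P$ is concave on $[s_0,\infty)$, contrary to \eqref{inf}. So $P''\ge0$ and $P\ge1+s$. Finally, $\eps-\omega=(d+2)P''(0)\ge0$.
\end{proof}

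\begin{lem}[Comparison]\label{comp}
Let $\bar P$ be smooth and convex on $[0,\infty)$, with $\bar P(0)=\bar P'(0)=1$. Write $\bar z=\bar P'/\bar P$ and $\bar\Omega=\Omega[\bar P]$.
\begin{enumerate}
\item If $\sqrt s\,\bar z\to0$ and $\bar\Omega$ is nonincreasing, then $\omega<\bar\Omega(0)$ and $P\ge\bar P$.
\item If $\liminf_{s\to\infty} 2\sqrt s\,\bar z>\sqrt{\omega/k}$, then $\omega>\inf\bar\Omega$. If in addition $\bar\Omega$ is nondecreasing, then $P\le\bar P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar h=\bar P''/\bar P'\ge0$, $\zeta=z-\bar z$ and $\eta=h-\bar h$. Subtracting the two systems \eqref{sys} gives
\begin{align*}
\zeta'+(z+\bar z-\bar h)\zeta&=z\eta,\\
2s\eta'+\big(d+2+2s(h+\bar h)-(4k+2)sz\big)\eta&=\big(\eps+(4k+2)s\bar h\big)\zeta+\bar\Omega-\omega .
\end{align*}
Introduce positive integrating factors $N_1,N_2$, with $N_2\sim s^{d/2+1}$ at $0$. Then
\[
(N_1\zeta)'=N_1z\,\eta,\qquad
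(N_2\eta)'=\frac{N_2}{2s}\Big[\big(\eps+(4k+2)s\bar h\big)\zeta+\bar\Omega-\omega\Big].
\]
Integrating from a point $s_0\ge0$ yields a Volterra equation for $\zeta$ with a nonnegative kernel. Its Neumann series shows:

\smallskip
$(*)$ \emph{If $\zeta\ge0$ and $N_2\eta\ge0$ at $s_0$, and $\bar\Omega\ge\omega$ on $[s_0,s_1)$, then $\zeta\ge0$ on $[s_0,s_1)$. The same holds with all inequalities reversed.}
\smallskip

At $s_0=0$ we have $\zeta=N_2\eta=0$, so both versions are available.

(1) By \eqref{inf}, $\zeta>0$ for large $s$. Hence $(*)$ rules out $\bar\Omega\le\omega$ on $[0,\infty)$, and so $\bar\Omega(0)>\omega$. Let $s_1=\sup\{s:\bar\Omega(s)\ge\omega\}$. By $(*)$, $\zeta\ge0$ up to $s_1$. Suppose that $\zeta$ is negative somewhere beyond $s_1$. Then $N_1\zeta$ and its derivative are both negative at some $s_0>s_1$, that is, $\zeta(s_0)<0$ and $\eta(s_0)<0$. Now $(*)$ gives $\zeta\le0$ on $[s_0,\infty)$, a contradiction. Thus $z\ge\bar z$, and integration gives $P\ge\bar P$.

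(2) Now $\zeta<0$ for large $s$, and the same argument applies with the signs reversed.
\end{proof}

Let $\cH$ be the completion of $C_c^\infty(\R^d)$ in the norm $(\int|\nabla f|^2+P_0^{-2}f^2)^{1/2}$. Stereographic projection identifies $\cH$ with $H^1(\mathbb S^d)$. In particular, $\cH$ embeds compactly in $L^2(P_0^{-2}dx)$. In the sector of angular momentum $\ell$, the eigenvalues of $-\Delta f=mP_0^{-2}f$ in $\cH$ are $m_\ell,m_{\ell+1},\dots$, where
\[
m_j=(2j+d-2)(2j+d).
\]
Let $\nu$ be the second eigenvalue of $-\Delta f=mP^{-2}f$ on radial functions in $\cH$. By Lemma \ref{basic}, $\nu\ge m_1$.

\begin{lem}[Spectral criterion]\label{crit}
\begin{enumerate}
\item If $\mu<\nu$, $\mu<m_2$ and $kA<m_1$, then the gap property holds.
\item If $\mu>\nu$, or if $L_+-1$ is negative definite on a two-dimensional space of radial $H^1$ functions, then $L_+$ has an eigenvalue in $(0,1)$ with a radial eigenfunction.
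\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the form $\int|\nabla f|^2-\mu P^{-2}f^2$ on $\cH$, and recall that $P\ge P_0$. The form is positive definite on a subspace of codimension $1$ in the sector $\ell=0$, on a subspace of codimension $d$ in the sector $\ell=1$, and on all sectors $\ell\ge2$. So it cannot be nonpositive on a space of dimension $d+2$.

The eigenvalues $-\gamma$ and $0$ supply $d+1$ dimensions, and an eigenfunction with eigenvalue in $(0,1]$ would supply another. If $f$ is a resonance, take a nonzero spherical harmonic component of $f$. Since the potential decays exponentially, this component is asymptotic to a multiple of $r^{2-d-\ell}$. (The weighted $L^2$ definition of a resonance in \cite{LY} leads to the same conclusion.) It therefore belongs to $\cH$ and lies in the kernel of the form, so it also supplies another dimension. This proves the claim for $L_+$.

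For $L_-$, the form $\int|\nabla f|^2-kAP^{-2}f^2$ is positive definite on a subspace of codimension $1$, and $Q$ already accounts for this one dimension.

(2) By density, the first hypothesis implies the second. Min--max then gives two radial eigenvalues of $L_+$ below $1$. Only one is negative, and $\ker L_+$ contains no nonzero radial function.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{s3}

In Sections \ref{s3}--\ref{s5} we take $d=3$, so that $\eps=2k-1$, $m_1=15$ and $m_2=35$. The range $3\le p<5$ corresponds to $0<\eps\le1$. In this range we write $n=\eps$ and set
\begin{equation}\label{defs}
\Pi(\sigma)=(1+\sigma)\Big(1+\frac{2\sigma}{27}\Big)^n,\quad \kappa=1+\frac{2n}{27},\quad M_n=15+5.49n-0.6n(1-n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
1) \textsf{The case $3\le p<5$.} By Lemma \ref{basic}, $\mu\le21<m_2$ and $kA\le7<m_1$. Proposition \ref{prof} gives
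\[
P(\kappa\sigma)\ge\Pi(\sigma),\qquad \kappa\mu<M_n .
\]
Proposition \ref{hardy} gives $\int|\nabla f|^2\ge M_n\int\Pi(|x|^2)^{-2}f^2$ on a subspace of codimension one of the radial functions in $\cH$. After the dilation $s=\kappa\sigma$, min--max yields $\nu\ge M_n/\kappa>\mu$. Lemma \ref{crit}(1) applies.

2) \textsf{The case $1<p\le7/3$.} Here $k\ge3/2$. First take $\bar P=5e^{s/5}-4$ in Lemma \ref{comp}(2). With $\tau=s/5$, the inequality $e^{-\tau}\ge\frac{2-\tau}{2+\tau}$ gives
\[
\bar\Omega=\frac{\eps+(4k+2)\tau}{5-4e^{-\tau}}-1-\frac{2\tau}5
\ge\frac{(2+8\tau)(2+\tau)}{2+9\tau}-1-\frac{2\tau}5
=1+\frac{4.4\tau^2-0.8\tau}{2+9\tau}>0.9 .
\]
Thus $\omega>0.9$, and $\mu>3.5\cdot6.9>24$.

Next take $\bar P=\cosh\sqrt{2s}$. Then $2\sqrt s\,\bar z\to\sqrt2>\sqrt{\omega/k}$, because $\omega\le\eps<2k$. With $\tau=2\sqrt{2s}$,
\[
\bar\Omega=2k-8\,\frac{\tau\coth\tau-1}{\tau^2}=2k-\sum_{j\ge1}\frac{16}{\tau^2+j^2\pi^2},
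\]
which is increasing. Lemma \ref{comp}(2) gives $P\le\cosh(\sqrt2\rho)$. The problem $-\Delta f=m\cosh^{-2}(\sqrt2\rho)f$ has the radial eigenfunctions $\rho^{-1}\mathrm{Leg}_j(\tanh\sqrt2\rho)$, $j=1,3$, where $\mathrm{Leg}_j$ is the Legendre polynomial. Their eigenvalues are $4$ and $24$. Hence $\nu\le24<\mu$, and Lemma \ref{crit}(2) applies.
\end{proof}

Corollary \ref{cor} follows from Theorem \ref{main}(1) and the classical facts recalled in the introduction.

\section{A lower bound for the profile when $3\le p<5$}\label{s4}

\begin{prop}\label{prof}
For $0<n=\eps\le1$ we have $P(\kappa\sigma)\ge\Pi(\sigma)$ for all $\sigma\ge0$, and $\kappa\mu<M_n$.
\end{prop}

\begin{proof}
The function $\bar P(s)=\Pi(s/\kappa)$ is convex, with $\bar P(0)=\bar P'(0)=1$ and $\sqrt s\,\bar z\to0$. Moreover, $\Omega[\bar P](\kappa\sigma)=\kappa^{-1}\Omega[\Pi](\sigma)$. We show that $\Omega[\Pi]$ is nonincreasing and then apply Lemma \ref{comp}(1).

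\textsf{Step 1. A formula for $\Omega[\Pi]$.} Let
\[
t=\frac{25}{27+2\sigma}\in(0,1),\qquad \tau=1-t,\qquad \theta=\frac t{1+n\tau}.
\]
In the variable $\tau/t=0.08(1+\sigma)$, the function $\Pi$ is a multiple of $(\tau/t)(1+\tau/t)^n$. Insert this in \eqref{Om}, with $4k+2=2n+4$. We obtain $\Omega[\Pi]=0.08\,nF(t)$, where
\begin{align*}
F&=\frac t\tau+nt+(2n+4)(1-1.08t)(1+n\tau+t)\frac t\tau\\
&\qquad-5t(1+\theta)+2(1-n)t(1-1.08t)(1+2\theta)\\
&=(0.36-0.32n)\frac t\tau+(1.64+5.32n+2n^2)t+2.16(1-n^2)t^2\\
&\qquad-\frac{t^2\,[1+4n+4.32(1-n)t]}{1+n\tau}.
\end{align*}
Since $t$ decreases with $\sigma$, we must show that $F'\ge0$. Let $F_0,F_1$ denote $F$ at $n=0,1$. Then
\begin{equation}\label{Fsplit}
F=(1-n)F_0+nF_1+n(1-n)\big(2.16t^2-2t-g/D\big),
\end{equation}
where $g=\tau(1-\tau)^2(4.32\tau^2-\tau-0.32)$ and $D=(1+\tau)(1+n\tau)$.

\textsf{Step 2. The endpoints.} We have
\[
F_0'=\frac{0.36}{\tau^2}+1.64+2.32t-12.96t^2,\qquad
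F_1'=\frac{0.04}{\tau^2}+13.96-\frac{20}{(1+\tau)^2}.
\]
If $t\le0.45$, then $12.96t^2\le1.64+2.32t$. If $t\ge0.45$, then $12.96t^2-16t^4\le2.6244<1.64+2.32t$. In both cases $F_0'\ge0.36\tau^{-2}-16t^4$. This is positive, because $16t^4\tau^2\le256/729<0.36$.

By H\"older's inequality, $a^3\tau^{-2}+b^3\ge(a+b)^3(1+\tau)^{-2}$ for $a,b>0$. Take $a=1/3$ and $b=2.4$. Then $a^3<0.04$, $b^3<13.96$ and $(a+b)^3>20$, so $F_1'>0$.

\textsf{Step 3. The intermediate values of $n$.} We compute
\[
-g_\tau=0.32+0.72\tau-\tau^2(18-38.56\tau+21.6\tau^2)\le0.32+0.72\tau-0.79\tau^2<\tfrac12 .
\]
Also $g\le3\tau^3(1-\tau)^2\le\frac3{16}$, $D\ge1$ and $0\le D_\tau/D\le2$. Therefore
\[
\frac d{dt}\frac gD=-\frac{g_\tau}D+\frac{gD_\tau}{D^2}<1 .
\]
By \eqref{Fsplit},
\[
F'\ge(1-n)F_0'+n\big[F_1'+(1-n)(4.32t-3)\big].
\]
The bracket is positive if $4.32t\ge3$. Otherwise $t<0.7$, and the bracket is at least $10.96+4.32t-20(2-t)^{-2}$. This function is concave, and it is positive at $t=0$ and at $t=0.7$. Thus $F'>0$.

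\textsf{Step 4. Conclusion.} Lemma \ref{comp}(1) gives $P(\kappa\sigma)\ge\Pi(\sigma)$ and
\[
\kappa\omega<\Omega[\Pi](0)=n\kappa-\frac{5n(104+4n)}{27(27+2n)}\le n\kappa-\frac{20}{29}n .
\]
We have $(6+n)\kappa=6+\frac{41}{27}n-\frac2{27}n(1-n)$ and $\frac{41}{27}-\frac{20}{29}<0.83$. Hence
\begin{align*}
\kappa\mu=\frac{5+n}2(6\kappa+\kappa\omega)&<\frac{5+n}2\Big(6+0.83n-\frac2{27}n(1-n)\Big)\\
&\le15+5.49n-\Big(0.415+\frac5{27}\Big)n(1-n)\le M_n .\qedhere
\end{align*}
\end{proof}

\section{The case $\ell=0$ for $L_+$: a supersolution with one node}\label{s5}

\begin{prop}\label{hardy}
For each $0<n\le1$ there is $\rho_*>0$ such that every radial $f\in\cH$ with $f(\rho_*)=0$ satisfies
\[
\int|\nabla f|^2\ge M_n\int\Pi(|x|^2)^{-2}f^2 .
\]
\end{prop}

\begin{proof}
Write $\sigma=|x|^2$ and
\[
y=\frac1{1+\sigma},\qquad w=\Big(\frac{27}{27+2\sigma}\Big)^2=\Big(\frac{27y}{2+25y}\Big)^2,\qquad v=1-w .
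\]
Then $\Pi^{-2}=y^2w^n$. We construct a radial $C^1$ function $u$, vanishing only at $|x|=\rho_*$, such that $-\Delta u=y^2W_nu$ with $W_n$ bounded and
\begin{equation}\label{goal}
W_n\ge M_nw^n .
\end{equation}
This suffices. Indeed, for test functions $f$ supported away from $|x|=\rho_*$ we have
\[
\int|\nabla f|^2-y^2W_nf^2=\int u^2|\nabla(f/u)|^2\ge0,
\]
and the general case follows by density.

\textsf{Step 1. The function $u$.} Let $b$ be the positive root of
\[
b^2+(3.6+4n)b=1.2(12+4n),
\]
and put $y_*=1.2/b$. The difference of the two sides is $3.2(n-1)\le0$ when $b$ is replaced by $2$. It is $1.44n(1-n)\ge0$ when $b$ is replaced by $2.4-0.4n$. Thus $2\le b\le2.4-0.4n$, and the slope of the quadratic between $b$ and $2.4-0.4n$ is at least $8$. Using also $y_*=(b+3.6+4n)/(12+4n)$, we get
\begin{equation}\label{root}
b\ge2.4-0.4n-0.18n(1-n),\qquad 0.5\le y_*\le0.5+0.1n+\frac{n(1-n)}{30}.
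\end{equation}
Define the continuous function
\[
\Gamma(y)=\frac1{2(y+0.2)}\quad(0.1\le y\le1),\qquad \Gamma(y)=\frac{13}6-5y\quad(0\le y\le0.1),
\]
and set
\[
u=\sqrt y\,(y_*-y)\exp\Big(n\int_0^y\Gamma\Big).
\]
For any function $U(y)$ we have $-\Delta(\sqrt y\,U)=y^{5/2}\big(3U-(6-12y)U'-4y(1-y)U''\big)$. Therefore
\begin{equation}\label{W}
W_n=3-4y(1-y)(n\Gamma'+n^2\Gamma^2)-n(6-12y)\Gamma+\frac{8ny(1-y)\Gamma+6-12y}{y_*-y}.
\end{equation}
For $y\ge0.1$, the choice of $b$ gives
\[
4ny(1-y)+(6-12y)(y+0.2)=(y_*-y)\big((12+4n)y+b\big).
\]
So the pole in \eqref{W} cancels, and
\begin{equation}\label{Wbulk}
W_n=3+\frac{n(2-n)y(1-y)}{(y+0.2)^2}+\frac{(12+10n)y-3n+b}{y+0.2}\qquad(y\ge0.1).
\end{equation}

\textsf{Step 2. The case $n=1$: $W_1\ge20.49w$.} Here $b=2$ and $y_*=0.6$. For $y\ge0.1$, that is for $\sigma\le9$, formula \eqref{Wbulk} becomes $W_1=(738+136\sigma-2\sigma^2)/(6+\sigma)^2$. Hence
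\[
(6+\sigma)^2(27+2\sigma)^2(W_1-20.49w)=(262.44-398.52\sigma+1244.79\sigma^2)+8\sigma^3(41-\sigma).
\]
This is positive, since the quadratic has negative discriminant.

For $y\le0.1$, let $\Lambda$ denote the last term of \eqref{W} at $n=1$. Then
\[
(0.6-y)(\Lambda-10-20y)=y(1-10y)\big(\tfrac{10}3-4y\big)\ge0 .
\]
Also $5-\Gamma^2\ge19y$, by concavity and the values at $y=0$ and $y=0.1$. Thus
\[
W_1=(\Lambda-10)+56y-60y^2+4y(1-y)(5-\Gamma^2)\ge76y .
\]
On the other hand, $(2+25y)^2\ge200y$ gives $20.49w\le75y$.

\textsf{Step 3. An elementary inequality.} The binomial series gives
\[
w^n\le1-nv-n(1-n)\Big(\frac{v^2}2+\frac{(2-n)v^3}6\Big).
\]
Since $20.49-M_n=(1-n)(5.49+0.6n)$, Step 2 implies
\begin{equation}\label{Theta}
15(1-n)+nW_1-M_nw^n\ge n(1-n)\Theta,
\end{equation}
where
\[
\Theta=0.6-(5.49+0.6n)v+M_n\Big(\frac{v^2}2+\frac{(2-n)v^3}6\Big).
\]
Note that $M_n\ge15+4.8n$, and that $y\ge0.1$ if and only if $v\le0.64$. For $v\le0.64$, the bound $2.4v^2-0.6v>-0.04$ gives
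\begin{equation}\label{Th1}
\Theta\ge0.56-5.49v+7.5v^2\ge7.5(v-0.36)^2-0.47 .
\end{equation}
For $v\ge0.64$ the function $\Theta$ increases with $v$, so
\begin{equation}\label{Th2}
\Theta\ge0.6-0.64(5.49+0.6n)+(15+4.8n)(0.292-0.044n)>1.4 .
\end{equation}

\textsf{Step 4. Proof of \eqref{goal} for $y\ge0.1$.} Put $\xi=\sigma/(6+\sigma)$. By \eqref{Wbulk} and \eqref{root},
\[
W_n\ge15(1-n)+nW_1+n(1-n)\delta,
\]
where
\[
\delta=\frac{y(1-y)}{(y+0.2)^2}-\frac{0.18}{y+0.2}=\frac{25}6\xi(1-\xi)-0.15-0.75\xi .
\]
We have
\[
v-\xi=\frac{3\sigma(8\sigma-27)}{(6+\sigma)(27+2\sigma)^2},
\]
and $\xi=0.36$ at $\sigma=27/8$. Hence $|v-0.36|\ge|\xi-0.36|$. By \eqref{Th1},
\[
\Theta+\delta\ge\frac{10}3\xi^2-\frac{119}{60}\xi+0.352>0,
\]
the discriminant being negative. Together with \eqref{Theta}, this proves \eqref{goal} in this region.

\textsf{Step 5. Proof of \eqref{goal} for $y\le0.1$.} Put $\Lambda_n=12(1-n)+n\Lambda$. The numerator of the last term of \eqref{W} equals
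\[
N=12(1-n)(0.5-y)+n\Lambda(0.6-y)=\Lambda_n(0.5+0.1n-y)-0.1n(1-n)(12-\Lambda).
\]
Since $\Lambda\ge10$, we have $0.1(12-\Lambda)+\Lambda_n/30\le0.6$. So \eqref{root} gives
\[
\frac N{y_*-y}-\Lambda_n\ge-\frac{0.6\,n(1-n)}{0.5-y}\ge-n(1-n)(1.2+3y).
\]
Also $4y(1-y)\Gamma^2\ge10y$. Therefore, by \eqref{W},
\begin{align*}
W_n&=15(1-n)+nW_1+4n(1-n)y(1-y)\Gamma^2+\frac N{y_*-y}-\Lambda_n\\
&\ge15(1-n)+nW_1-1.2\,n(1-n).
\end{align*}
Now \eqref{goal} follows from \eqref{Theta} and \eqref{Th2}.
\end{proof}

\section{Other dimensions: proof of Theorem \ref{dim}}\label{s6}

We use the Pohozaev identity in the form
\begin{equation}\label{poh}
\eps\int Q^{p+1}=(2k+2)\int Q^2 .
\end{equation}

\subsection{The case $d\ge8$}
Let $\langle\cdot\rangle$ denote the average with respect to $Q^2dx$. Let $X=-rQ'/Q=2ksz$, and let $V$ be the variance of $X$. Integration by parts gives $\langle X\rangle=d/2$ and $\langle rX_r\rangle=2V$. Since $P''\ge0$, we have $rX_r\ge2X-X^2/k$. Averaging this inequality, and writing $e=\eps/2=k+1-d/2$, we find
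\begin{equation}\label{var}
V\ge\frac{d(4k-d)}{4(2k+1)}=\frac{d(d-4+4e)}{4(d-1+2e)} .
\end{equation}
Let $Z=kQ+rQ'=(k-X)Q$. Then $L_+Z=-2Q$ and $L_+Q=-(p-1)Q^p$. By \eqref{poh}, the matrix of the form of $1-L_+$ on the pair $(Q,Z)$, divided by $\int Q^2$, is
\[
\begin{pmatrix}1+\frac{2(k+1)}{ke}&e+1\\ e+1&V+e^2-1\end{pmatrix}.
\]
Its first entry exceeds $(e+2)/e$. So the matrix is positive definite provided that
\[
V\ge1-e^2+\frac{e(e+1)^2}{e+2}=\frac{2(e+1)}{e+2}.
\]
By \eqref{var}, this holds when
\[
(4d-16)e^2+(d^2-4d-8)e+2(d^2-8d+4)\ge0 .
\]
All three coefficients are positive for $d\ge8$. Lemma \ref{crit}(2) completes the proof.

\subsection{The case $2\le d\le7$}
Suppose that the gap property fails along a sequence $\eps\to0$. By Lemma \ref{basic}, we may assume that $\omega/\eps\to\omega_1\in[0,1]$. Then $kA\to m_0$ and
\begin{equation}\label{mu1}
\frac{\mu-m_1}\eps\to d+\frac{d+2}2\,\omega_1 .
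\end{equation}
By Lemma \ref{crit}(1), $m_1\le\nu\le\mu$ for small $\eps$.

\textsf{Step 1. The limit of the profile.} By \eqref{eqP}, the function $\phi=\log P$ solves
\[
\Delta\phi=k\phi_\rho^2+(2d+\omega)e^{-2\phi}-\omega,\qquad\phi(0)=\phi_\rho(0)=0 .
\]
At $(k,\omega)=(d/2-1,0)$ the solution of this problem is $\log P_0$. By smooth dependence on parameters, $\eps^{-1}\log(P/P_0)$ converges locally uniformly to a solution $\Phi$ of the linearized problem. In the variable $t=\frac{1-s}{1+s}$, that problem reads
\begin{equation}\label{lin}
\mathcal J\Phi:=(1-t^2)\Phi_{tt}-d\,t\,\Phi_t+d\,\Phi=\frac{1-t}{2(1+t)}+\omega_1\Big(\frac14-\frac1{(1+t)^2}\Big).
\end{equation}
Identity \eqref{poh} says that $\frac\omega\eps=\frac A{2k+2}\int P^{-2k-2}\big/\int P^{-2k}$. Use $P\ge P_0$ in the numerator and Fatou's lemma in the denominator. This gives $\omega_1\le2\int P_0^{-d}/\int P_0^{2-d}$, that is,
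\begin{equation}\label{om1}
\omega_1=0\quad(d\le4),\qquad\omega_1\le\frac{d-4}{2(d-1)}\quad(d\ge5).
\end{equation}
Below, terms containing $\omega_1$ are omitted when $d\le4$.

\textsf{Step 2. A lower bound for $\nu$.} Let $u_\eps$ be a radial eigenfunction for $\nu$, with $u_\eps(0)>0$ and $\int P_0^{-2}u_\eps^2=1$. It changes sign exactly once, and it is bounded in $\cH$ uniformly in $\eps$. Along a subsequence, $u_\eps$ converges in $L^2(P_0^{-2}dx)$, and locally uniformly, to a positive multiple of $u_0=P_0^{1-d/2}t$, the radial eigenfunction for $m_1$. In particular, $u_\eps u_0\ge0$ on $\{s\ge2\}$ for small $\eps$. The two eigenvalue equations give
\[
(\nu-m_1)\int P^{-2}u_\eps u_0=m_1\int(P_0^{-2}-P^{-2})u_\eps u_0 .
\]
Divide by $\eps$ and apply Fatou's lemma on $\{s\ge2\}$. Let $\langle\cdot\rangle$ now denote the average with respect to $(1-t^2)^{d/2-1}dt$ on $(-1,1)$. Since $\langle t^2\rangle=\frac1{d+1}$, we obtain
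\begin{equation}\label{nu1}
\liminf\frac{\nu-m_1}\eps\ge2d(d+1)(d+2)\,\langle t^2\Phi\rangle .
\end{equation}

\textsf{Step 3. Evaluation.} The function $Y=(1+t)(2/d-t)$ satisfies $\mathcal JY=(d+2)t^2$. We claim that $\langle\Phi\,\mathcal JY\rangle=\langle Y\mathcal J\Phi\rangle$. Indeed,
\[
\frac d{dt}\big[(1-t^2)^{d/2}(t\Phi_t-\Phi)\big]=(1-t^2)^{d/2-1}\,t\,\mathcal J\Phi=O\big((1+t)^{-1}\big)\qquad(t\to-1),
\]
by \eqref{lin} and \eqref{om1}. Hence the boundary term $(1-t^2)^{d/2}(Y\Phi_t-Y_t\Phi)$ is $O((1+t)\log^2(1+t))$ at $t=-1$. It also vanishes at $t=1$, where $\Phi$ is regular. This proves the claim.

Using \eqref{lin}, and $\langle\frac1{1+t}\rangle=\frac{d-1}{d-2}$ for $d\ge5$, we get
\[
(d+2)\langle t^2\Phi\rangle=\frac{3d+2}{2d(d+1)}+\omega_1\Big(\frac{d+2}{4d(d+1)}-\frac{3d-2}{d(d-2)}\Big).
\]
Combining this with \eqref{mu1} and \eqref{nu1} yields
\[
0\ge\liminf\frac{\nu-\mu}\eps\ge2(d+1)\Big(1-\frac{3d-2}{d-2}\,\omega_1\Big).
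\]
For $d\le4$ the right side is $2(d+1)>0$. For $d\ge5$, by \eqref{om1} it is positive whenever $(3d-2)(d-4)<2(d-1)(d-2)$. This condition is $d^2-8d+4<0$, which holds for $d=5,6,7$. The contradiction proves Theorem \ref{dim}(1).\qed

\begin{thebibliography}{99}
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007), 1070--1111.
\bibitem{CHS} O. Costin, M. Huang and W. Schlag, \emph{On the spectral properties of $L_\pm$ in three dimensions}, Nonlinearity 25 (2012); arXiv:1107.0323.
\bibitem{DS} L. Demanet and W. Schlag, \emph{Numerical verification of a gap condition for a linearized nonlinear Schr\"odinger equation}, Nonlinearity 19 (2006); arXiv:math/0508235.
\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.
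\bibitem{Kim} T. Kim, \emph{Absence of non-threshold embedded eigenvalues for nonlinear Schr\"odinger equations}, arXiv:2610.26111.
\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{LY} D. Li and K. Yang, \emph{On the gap property of a linearized NLS operator}, arXiv:2110.14393.
\bibitem{LY2} D. Li and K. Yang, \emph{The linearized cubic NLS has no embedded eigenvalue}, arXiv preprint, 2025.
\bibitem{S} W. Schlag, \emph{Stable manifolds for an orbitally unstable nonlinear Schr\"odinger equation}, Ann. of Math. 169 (2009), 139--227.
\bibitem{W} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.
\end{thebibliography}

\end{document}
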